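\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ul}{\underline}

\title[Elliptic fibrations on K3 surfaces with an involution]{Elliptic fibrations on K3 surfaces with a non-symplectic involution: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati and Salgado finished the classification of elliptic fibrations on K3 surfaces carrying a non-symplectic involution which is the identity on the N\'eron--Severi group. We give a short proof of their theorem which handles all the families together, including those whose fixed curves are all rational. The fibrations on whose base the involution acts trivially come from two linear equations and the height formula. The others come from one gluing construction with the lattice $E_8$. No list of elliptic surfaces and no machine computation is used.
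\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the classification of elliptic fibrations on a complex K3 surface $X$ with a non-symplectic involution $\iota$ acting as the identity on $\NS(X)$. By Nikulin \cite{N2}, the fixed locus $\Fix(\iota)$ is
\begin{itemize}
\item[a)] empty, or
\item[b)] the disjoint union of a smooth curve $C$ of genus $g\geq 0$ and $k$ smooth rational curves, or
\item[c)] the disjoint union of two smooth curves $C$, $D$ of genus 1.
\end{itemize}
To classify the fibrations means to determine, for each such $X$, their trivial lattices and Mordell--Weil groups.

Oguiso \cite{O} did this for the Kummer surface of a product of non-isogenous elliptic curves, Kloosterman \cite{Kl} for double planes branched along six lines, and Comparin and Garbagnati \cite{CG} for all the families with $g=0$. The general theorem is due to Garbagnati and Salgado \cite[Theorem 2.6]{GS}. They draw up candidates family by family. Existence is then obtained from fifty pencils of plane curves or from Shimada's computer-generated list \cite{Sh}, together with Persson's list of rational elliptic surfaces \cite{P}. The case $g=0$ is quoted from \cite{CG}, and the method of Nishiyama \cite{Nis}, based on the Niemeier lattices, is indicated as an alternative. Later, Clingher and Malmendier \cite{CM} extracted from \cite{Sh} the fibrations with finite Mordell--Weil group. Lists of the definite lattices involved also appear in work of Alexeev and Engel \cite{AE} and of Alexeev \cite{A} on Coxeter diagrams of hyperbolic lattices.

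We keep several ideas from these papers. The division of the fibrations into two types, and the alternation of fixed and non-fixed components in a fiber, go back to \cite{O}. The descent to a rational elliptic surface is used in \cite{CG,GS1,GS}, and the height formula for 2-torsion sections in \cite{CG}. That a lattice with the right invariants is realized by a fibration is a standard principle, see \cite{Ko,Nis,FV}.

The simplification comes from writing down, for each type, the whole frame lattice in a form valid for all families (Lemma \ref{lem:glue} and Proposition \ref{prop:type1}). Existence then needs no separate argument, and the enumeration is solved in closed form (Lemma \ref{lem:E8} and Proposition \ref{prop:solve}). We use only the general theory of elliptic surfaces, Nikulin's description of the pairs $(X,\iota)$, and two classical facts on root systems.

Section \ref{sec:types} describes the two types and contains the main result, Theorem \ref{thm:main}. Sections \ref{sec:type2} and \ref{sec:type1} classify the fibrations of type 2 and of type 1. The Appendix writes out the answer for type 1 as tables.

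\section*{Definitions and standard facts}

An even lattice $L$ is \emph{2-elementary} if $L^*/L\simeq(\Z/2\Z)^{a(L)}$. We write $r(L)$ for its rank, and put $\delta(L)=0$ if $x^2\in\Z$ for all $x\in L^*$, and $\delta(L)=1$ otherwise. The map $x\mapsto x^2 \bmod \Z$ is additive on $L^*/L$. So there is a unique \emph{characteristic class} $c(L)\in L^*/L$ with $x^2\equiv c(L)\cdot x \pmod{\Z}$ for all $x\in L^*$, see \cite{N1}. Root lattices are positive definite, and $L(n)$ is $L$ with its form multiplied by $n$.

For $(X,\iota)$ as above, we use the following results of Nikulin \cite[\S 4]{N2}.
\begin{itemize}
\item[(N1)] $\NS(X)$ is 2-elementary. Its invariants $(r,a,\delta)$ determine it among even hyperbolic 2-elementary lattices.
\item[(N2)] In cases a) and c), $r=10$. In case b), $r=11+k-g$ and $a=11-k-g$.
\item[(N3)] In case b), $k\leq 9$. If moreover $g\leq1$ and $\delta=0$, then $(g,k)$ is $(1,4)$, $(1,8)$ or $(0,7)$.
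\end{itemize}

Elliptic fibrations are relatively minimal and have a zero section $O$. Two fibrations with the same fibers are identified. The \emph{frame} $W$ is the orthogonal complement of $O$ and a fiber $F$ in the N\'eron--Severi lattice, with the sign of the form reversed. The components of a fiber $F_v$ which miss $O$ are the simple roots of a root lattice $R_v\subset W$. We put $R=\bigoplus R_v$, so that the trivial lattice of an elliptic K3 surface is $U\oplus R(-1)$. For the first two facts below see \cite{SS,Mi}, and for the third see \cite[Lemma 2.1]{Ko} and \cite[\S 2.2]{FV}.
\begin{itemize}
\item[(E1)] The Mordell--Weil group is $\MW\simeq W/R$, and the group of simple components of $F_v$ is $R_v^*/R_v$. On a K3 surface, $R$ contains all the roots of $W$. On a rational elliptic surface, $W\simeq E_8$.
\item[(E2)] On a K3 surface, the class in $R^*/R$ of a non-zero torsion section has minimal norm 4. This is the height formula, such a section being disjoint from $O$.
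\item[(E3)] If $\NS(X)\simeq U\oplus W(-1)$, then $X$ has an elliptic fibration with frame $W$.
\end{itemize}

\section{The involution and the two types of fibrations}\label{sec:types}

In this section we find the possible fibers and reduce the main theorem to a question on lattices.

\begin{ass}\label{ass}
From now on $\iota$ is a non-symplectic involution of a K3 surface $X$, it is the identity on $\NS(X)$, and $X$ has at least one elliptic fibration.
\end{ass}

A smooth rational curve is the only effective divisor in its class, so it is \emph{stable}, that is, mapped to itself by $\iota$. We reserve the word \emph{fixed} for curves fixed pointwise. Since $\iota$ preserves the class of a fiber, it acts on the base of every elliptic fibration.

\begin{definition}
A fibration has \emph{type 1} if $\iota$ acts trivially on its base, and \emph{type 2} otherwise.
\end{definition}

\begin{proposition}\label{prop:fibers1}
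On a fibration of type 1, $\iota$ is multiplication by $-1$. One has $\MW\simeq(\Z/2\Z)^t$ with $t\leq2$, and $R$ is 2-elementary, that is, a sum of lattices $A_1$, $D_{2n}$ $(n\geq2)$, $E_7$, $E_8$.
\end{proposition}

\begin{proof}
On the generic fiber $\iota$ is an involution fixing the origin, so it is $-1$. Hence it acts as $-1$ on $\MW$ and on each $R_v^*/R_v$. It also acts trivially on these groups, because sections and components of reducible fibers are stable. So they are killed by 2.
\end{proof}

\begin{proposition}\label{prop:fibers2}
A fibration of type 2 has two stable fibers, and every fixed curve and every reducible fiber is contained in one of them. Each of the two is either smooth and fixed, or of type $I_{2m}$ $(m\geq1)$ or $IV^*$. Its fixed components are those at even distance from the component $\Theta_0$ meeting $O$.
\end{proposition}

\begin{proof}
The first assertion holds because $\iota$ has two fixed points on the base and components of reducible fibers are stable.

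Near a fixed point, $\iota$ is $(x,y)\mapsto(x,-y)$. So a stable curve which is smooth at this point is either fixed or tangent to the $(-1)$-eigenline. The section $O$ is stable, not fixed, and transversal to $\Theta_0$. Hence $\Theta_0$ is fixed, and in particular smooth. This settles the irreducible case. It also excludes $III$ and $IV$, since all other components through a point of $\Theta_0$ are tangent to the $(-1)$-eigenline.

In the remaining fibers the components cross transversally. Each crossing is a fixed point, as it lies on $\Theta_0$ or is the only common point of two stable curves. So exactly one of two adjacent components is fixed, which excludes odd cycles. A component with three neighbours has three fixed points, so it is fixed. This excludes $I_n^*$, $III^*$, $II^*$, which have such a component at distance $1$, $3$, $5$ from $\Theta_0$ respectively.
\end{proof}

\begin{corollary}\label{cor:type}
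A fibration has type 1 if and only if $R$ is 2-elementary and $\MW$ is finite.
\end{corollary}

\begin{proof}
One direction is Proposition \ref{prop:fibers1}. For a fibration of type 2 the fixed curves have genus at most 1, so $r\geq10$ by (N2). If its lattice $R$ is 2-elementary, then $R$ has rank at most 2 by Proposition \ref{prop:fibers2}, so $W/R$ is infinite.
\end{proof}

All our existence statements will come from the next lemma.

\begin{lemma}\label{lem:real}
Let $L$ be a positive definite 2-elementary lattice and $W\supset L$ an even overlattice of index $2^t$. Then $W$ is 2-elementary, $a(W)=a(L)-2t$, and $\delta(W)=0$ if and only if $c(L)\in W/L$. The lattice $W$ is the frame of a fibration on $X$ if and only if its invariants are $(r-2,a,\delta)$.
\end{lemma}

\begin{proof}
The inclusions $L\subset W\subset W^*\subset L^*$ give the first two claims. Next, $\delta(W)=0$ means that $c(L)$ pairs integrally with $W^*$, that is, $c(L)\in W/L$. The last claim follows from (N1) and (E3).
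\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{GS}}]\label{thm:main}
Under Assumption \ref{ass}:
\begin{itemize}
\item[i)] $\Fix(\iota)$ is not empty.
\item[ii)] In case c), the only elliptic fibration on $X$ is $\varphi_{|C|}$, and it has type 2.
\item[iii)] In case b) with $g>1$, every fibration has type 1.
\item[iv)] In case b) with $g=1$, the map $\varphi_{|C|}$ is an elliptic fibration of type 2, and every other fibration has type 1.
\item[v)] In case b) with $g=0$, both types occur.
\end{itemize}
In iii)--v), the fibrations on $X$ are exactly those given by Proposition \ref{prop:type2} (type 2) and by Propositions \ref{prop:type1} and \ref{prop:solve} (type 1).
\end{theorem}

\begin{proof}
For type 1, $\iota$ fixes $O$ and the curve of points of order 2. For type 2, it fixes a curve in each stable fiber. So there are always at least two fixed curves. This proves i), and shows that $k\geq1$ in case b).

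For type 2 all fixed curves lie in fibers. This gives iii), and shows that if $C$ has genus 1, then no fibration other than $\varphi_{|C|}$ has type 2. In case c) no rational curve is fixed, so type 1 is impossible, and ii) follows.

It remains to list the fibrations, and to see that type 2 occurs for $g\leq1$ and type 1 for $g=0$. This is done in the next two sections, where we assume that we are in case b), so that $1\leq k\leq9$.
\end{proof}

\section{Classification of the fibrations of type 2}\label{sec:type2}

We first build a lattice out of two fibers, and then show that it is the frame.

For a fiber as in Proposition \ref{prop:fibers2}, let $K\subset R$ be spanned by all the components except those which are both simple and fixed. Let $\nu$ be the number of fixed rational curves, and define a root lattice $T$ by the following table.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\text{fiber}&R&K&T&\nu\\
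\hline
I_0&0&0&0&0\\
I_{2m}&A_{2m-1}&A_1^m&A_{m-1}&m\\
IV^*&E_6&D_4&A_2&4\\
\hline
\end{array}
$$
Let $\Theta_1,\dots,\Theta_l$ be the simple roots of $R$ outside $K$, in their natural order. They are pairwise orthogonal and $l=r(T)$. Write $\Theta_i=\kappa_i+\frac12\theta_i$ with $\kappa_i\in K^*$ and $\theta_i\perp K$. For $I_{2m}$, the vector $-\kappa_i$ is half the sum of the two neighbours of $\Theta_i$. For $IV^*$, it is the fundamental weight of an end of $D_4$.

In both cases $\kappa_i^2=1$, $\kappa_i\cdot\kappa_{i+1}=\frac12$, the other products vanish, and the $\kappa_i$ are independent in $K^*/K$. Hence $\theta_i^2=4$ and $\theta_i\cdot\theta_{i+1}=-2$, and the $\theta_i$ are a basis of $R\cap K^\perp$. We identify them with the simple roots of $T$, so that
\begin{equation}\label{eq:RKT}
R\cap K^\perp=T(2),\qquad [R:K\oplus T(2)]=2^{r(T)}.
\end{equation}
A positive root of $R$ involves the $\Theta_i$ with coefficients 0 or 1, and the 1's are consecutive. So the projection of a root of $R$ to $K^\perp$ is zero or half a root of $T$.

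Now take any pair of fibers from the table, and let $R,K,T,\nu$ denote the sums over the pair. For an embedding $T\subset E_8$, not necessarily primitive, glue $R$ to $E_8(2)$ along $T(2)$:
$$W_T=R+E_8(2)\subset\big(K\oplus E_8(2)\big)\otimes\Q .$$
For two smooth fibers this is the well known frame $E_8(2)$ of a general quadratic base change of a rational elliptic surface, see \cite{HS}.

\begin{lemma}\label{lem:glue}
Suppose that $h$ of the two fibers are reducible and that $\nu\leq10$.
\begin{itemize}
\item[i)] $W_T$ is even and 2-elementary, with $r(W_T)=8+\nu$ and $a(W_T)=8+2h-\nu$.
\item[ii)] $W_T/R\simeq E_8/T$, and all the roots of $W_T$ lie in $R$.
\item[iii)] $\delta(W_T)=0$ if and only if either both fibers are among $I_0$, $IV^*$, or $\nu=8$ and $E_8/T$ has an element of order 2.
\end{itemize}
\end{lemma}

\begin{proof}
Denote the form of $E_8$ by $(\ ,\ )$. If a root $\beta$ of $R$ projects to $\frac12\alpha$, then $x\cdot\beta=(x,\alpha)\in\Z$ for all $x\in E_8(2)$. So $W_T$ is even. By \eqref{eq:RKT}, $W_T/R\simeq E_8/T$, and $L=K\oplus E_8(2)$ has index $2^{r(T)}$ in $W_T$. Each reducible fiber satisfies $r(K)=\nu$ and $a(K)-2r(T)=2-\nu$, so i) follows from Lemma \ref{lem:real}.

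Let $x\in E_8\setminus T$ be a shortest vector of $x+T$. Then $|(x,\alpha)|\leq1$ for the roots $\alpha$ of $T$, hence $|x\cdot\beta|\leq1$ for the roots $\beta$ of $R$. Write any $\rho\in R$ as a sum of $N$ roots with $N$ minimal. No two of them have negative product, so $\rho^2\geq2N$. Therefore
$$(x+\rho)^2\geq 2(x,x)-2N+2N\geq4,$$
which proves ii).

Let $M$ be the number of summands $A_1$ of $K$. The class $c(L)$ is represented by the half sum $c$ of their generators, and $c^2=M/2\leq5$. If $M=0$, then $\delta(W_T)=0$. If $M>0$ and $c\in W_T$, then $c$ has order 2 modulo $R$. So $c^2=4$ by ii), hence $M=8$, and $\nu=8$ because $\nu\leq10$. Conversely, an element of order 2 of $W_T/R$ lies in $R^*/R$, where it is represented by the part of $c$ belonging to one or both fibers. This part has norm at least 4 by ii), so if $\nu=8$ it is all of $c$. Now iii) follows from Lemma \ref{lem:real}.
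\end{proof}

The groups $E_8/T$ are classical \cite{Dy,OS}. We include the short computation.

\begin{lemma}\label{lem:E8}
Let $T=A_{u-1}\oplus A_{v-1}$ with $u\geq v\geq1$ and $A_0=0$. The groups $E_8/T$, for all the embeddings of $T$, are the groups $\Z^{10-u-v}\oplus H$ in the following table.
$$
\begin{array}{|c|l|}
\hline
H&(u,v)\\
\hline
0&u+v\leq9,\ (u,v)\neq(6,3)\\
\Z/2\Z&(8,1),\ (6,2),\ (4,4)\\
\Z/3\Z&(9,1),\ (6,3)\\
\Z/4\Z&(8,2)\\
\Z/5\Z&(5,5)\\
\hline
\end{array}
$$
\end{lemma}

\begin{proof}
Up to the Weyl group, the primitive closure $T'$ of $T$ is spanned by a subdiagram of $E_8$ \cite[Ch.~VI, \S1.7]{B}. Every $T$ of rank at most 6 is a subdiagram of $A_7$. In rank 7, the diagram $E_8$ contains $A_7$, $A_6\oplus A_1$ and $A_4\oplus A_3$, but not $A_5\oplus A_2$. This gives the first row.

If $T\neq T'$, then $T$ arises from $T'$ by repeatedly replacing a component by its extended diagram and deleting a vertex of multiplicity greater than 1 \cite{BdS,Dy}. The last step yields at most two components, all of type $A$. So it is one of
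$$D_6\supset A_3^2,\quad E_6\supset A_5\oplus A_1,\quad E_7\supset A_7,\ A_5\oplus A_2,\quad E_8\supset A_8,\ A_7\oplus A_1,\ A_4^2.$$
Since $T$ has rank at most 8 and at most two components, it is one of these seven lattices, and all seven occur. The order of $H$ is determined by $uv=|H|^2\det T'$, where $\det T'=1$ exactly in rank 8. For $A_7\oplus A_1$ the group $H$ is cyclic: otherwise it would be the whole 2-torsion of $T^*/T$, which contains a class of norm $\frac12$.
\end{proof}

\begin{proposition}\label{prop:type2}
Let $g\leq1$. The frames of the fibrations of type 2 on $X$ are exactly the lattices $W_T$ with
$$h=2-g,\qquad \nu=k+1-g,\qquad \delta(W_T)=\delta.$$
The stable fibers are the two chosen fibers, and $\MW\simeq E_8/T$ is given by Lemma \ref{lem:E8}. Such a fibration always exists. For $g=1$ it is the following.
$$
\begin{array}{|c|c|c|c|c|}
\hline
(k,\delta)&(k,1),\ k\leq8&(9,1)&(8,0)&(4,0)\\
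\hline
\text{reducible fiber}&I_{2k}&I_{18}&I_{16}&IV^*\\
\MW&\Z^{9-k}&\Z/3\Z&\Z\oplus\Z/2\Z&\Z^6\\
\hline
\end{array}
$$
\end{proposition}

\begin{proof}
Take a fibration of type 2. Counting fixed curves gives $h$ and $\nu$. On the smooth surface $X/\iota$, the image of a smooth rational curve has square $-4$ if the curve is fixed, and $-1$ otherwise. So we can contract the images of the curves spanning $K$; for $IV^*$ we contract the central one last. This gives a morphism $f:X\to Y$ of degree 2 onto an elliptic surface over $\PP^1/\iota$ with zero section $f(O)$. The fibers $I_{2m}$ and $IV^*$ become $I_m$ and $IV$, and the other fibers are irreducible. As $\iota$ is non-symplectic, $p_g(Y)=q(Y)=0$. So $Y$ is a rational elliptic surface, and its fibers define an embedding $T\subset E_8$.

The pull-backs of $f(O)$ and of a fiber are $O$ and $2F$. Hence $f^*$ embeds $E_8(2)$ in $W$, orthogonally to $K$. The pull-back of the curve $f(\Theta_i)$ lies in $2\Theta_i+K$, so it is $\theta_i$. Every section $P$ is stable and not fixed, so the pull-back of the curve $f(P)$ lies in $P+K$. Since the sections generate $W/R$, we get $W=R+E_8(2)=W_T$.

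Conversely, a lattice $W_T$ as in the statement has invariants $(r-2,a,\delta)$ by Lemma \ref{lem:glue} and (N2). So it is a frame on $X$ by Lemma \ref{lem:real}, with root lattice $R$ and $\MW\simeq E_8/T$. If $R$ is 2-elementary, then $T=0$ and $\MW$ is infinite. Hence the fibration has type 2 by Corollary \ref{cor:type}, and $R$ determines its stable fibers.

For $g=1$, Lemmas \ref{lem:glue} and \ref{lem:E8} give the table, which covers all cases by (N3). For $g=0$, the pair $(I_{2k},I_2)$ works if $\delta=1$, and the pair $(IV^*,IV^*)$ works if $\delta=0$.
\end{proof}

\section{Classification of the fibrations of type 1}\label{sec:type1}

Here the frame is an overlattice of $R$, and the classification is numerical. For a 2-elementary root lattice $R$ and a class $x\in R^*/R$, put
$$s(R)=\tfrac12\big(r(R)-a(R)\big),\qquad d(R)=\tfrac12\big(r(R)+a(R)\big),\qquad b(x)=2\min_{y\in x}y^2 .$$
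These numbers, and the class $c(R)$, are additive over orthogonal sums. Their values are as follows.
\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|c|l|}
\hline
R&s&d&b(x),\ x\neq0&c(R)\\
\hline
A_1&0&1&1&\text{non-zero}\\
D_{2n}&n-1&n+1&n,\ n,\ 2&0\text{ for $n$ even; the class with $b=2$ for $n$ odd}\\
E_7&3&4&3&\text{non-zero}\\
E_8&4&4&\text{none}&0\\
\hline
\end{array}
\end{equation}

\begin{definition}
A pair $(R,G)$ is \emph{admissible} if $R$ is a 2-elementary root lattice, $G\subset R^*/R$ is a subgroup of order $2^t\leq4$, and $b(x)=8$ for every non-zero $x\in G$.
\end{definition}

\begin{proposition}\label{prop:type1}
The pairs $(R,\MW)$ of the fibrations of type 1 on $X$ are exactly the admissible pairs $(R,G)$ such that
\begin{equation}\label{eq:count}
s(R)=k-1-t,\qquad d(R)=10-g+t,
\end{equation}
and such that $c(R)\in G$ if $\delta=0$, and $c(R)\notin G$ if $\delta=1$.
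\end{proposition}

\begin{proof}
The pair of a fibration of type 1 is admissible by Proposition \ref{prop:fibers1} and (E2). Conversely, for an admissible pair let $W\subset R^*$ be the preimage of $G$. The norms in a class modulo $R$ are congruent modulo 2, so $W$ is even, and it has no roots outside $R$. By Lemma \ref{lem:real} and (N2), the stated conditions say exactly that $W$ is a frame on $X$. The fibration has type 1 by Corollary \ref{cor:type}.
\end{proof}

In particular type 1 occurs for $g=0$. Take $G=0$, with $R=D_8^2$ if $\delta=0$. If $\delta=1$, take $R=A_1^{10}$ for $k=1$ and $R=D_{2k}\oplus A_1^{9-k}$ for $k\geq2$.

To solve \eqref{eq:count} in general, write $R=R_0\oplus A_1^p$, where $R_0$ has no summand $A_1$. The second equation only determines $p=10-g+t-d(R_0)$. The first says that the summands of $R_0$ form a partition of $k-1-t$. Here a part $j$ stands for $D_{2j+2}$, and the parts 3 and 4 may also stand for $E_7$ and $E_8$.

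\begin{proposition}\label{prop:solve}
Let $s(R_0)=k-1-t$. The admissible pairs $(R_0\oplus A_1^p,G)$ satisfying \eqref{eq:count} are as follows.
\begin{itemize}
\item[i)] For $t=0$, there is one if and only if $d(R_0)\leq10-g$.
\item[ii)] For $t=1$, up to the order of the summands $A_1$, there is one for each $x_0\in R_0^*/R_0$ with
$$b(x_0)\leq8,\qquad d(R_0)-b(x_0)\leq3-g.$$
The generator of $G$ is $x_0$ on $R_0$ and is non-zero on exactly $8-b(x_0)$ summands $A_1$.
\item[iii)] For $t=2$, a pair exists if and only if $g=0$ and $R_0=D_{2n_1}\oplus\dots\oplus D_{2n_q}$ with $q\geq0$ and $2\leq n_j\leq6-q$ for all $j$. There is one with $c(R)\in G$ exactly for $R_0=D_{10},\ D_6^2,\ D_4^4$, and one with $c(R)\notin G$ exactly for $R_0\neq D_{10},\ D_4^4$.
\end{itemize}
\end{proposition}

\begin{proof}
The condition in i) is $p\geq0$, and the conditions in ii) are $p\geq8-b(x_0)\geq0$.

Let $G=\{0,x_1,x_2,x_3\}$. By \eqref{eq:table}, on each summand of $R$ we have $b(x_1)+b(x_2)+b(x_3)\leq2d$. Equality holds exactly when the summand is $A_1$ or $D_{2n}$ and $G$ maps onto its discriminant group. Summing gives $24\leq2d(R)=24-2g$. So $g=0$ and equality holds on every summand.

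Thus the values of $b$ on $x_1,x_2,x_3$ are a permutation of $(0,1,1)$ on each $A_1$, and of $(2,n,n)$ on each $D_{2n}$. Attach each summand to an $x_i$ with the smallest value, and give it the weight $1$, respectively $n-2$. If $w_i$ is the total weight attached to $x_i$, then $b(x_1)=2q+w_2+w_3$, and similarly for $x_2$ and $x_3$. So admissibility means
$$w_1=w_2=w_3=4-q.$$
This forces $n_j\leq6-q$. Conversely, under this bound at most three of the $D_{2n_j}$ have positive weight. Attach them to different $x_i$ and fill up with summands $A_1$. The resulting pair is admissible, and $d(R)=12$ by the equality above.

Finally, $c(R)=0$ means that $p=0$ and all $n_j$ are even. If $q<4$, each $x_i$ would then carry a summand $D_{2n}$, so $q=3$ and $n=3$, a contradiction. Hence $c(R)=0$ exactly for $R=D_4^4$. Next, $c(R)=x_i$ means that all $n_j$ are odd and that the summands attached to $x_i$ are precisely the $D_{2n_j}$. Then $\sum(n_j-2)=4-q$, so $R_0$ is $D_{10}$ or $D_6^2$. This way of attaching is forced for $D_{10}$, while the two summands of $D_6^2$ can be attached together or separately.
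\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Appendix}

We write out the partitions of Proposition \ref{prop:solve}, omitting the signs $\oplus$. An entry $R_0$ stands for $R=R_0\oplus A_1^p$ of rank $9+k-g$. For $t\leq1$, let $\gamma$ be the largest value of $g$ allowed by Proposition \ref{prop:solve}; it is shown in brackets when $\gamma\geq2$. \emph{An entry in row $k$ gives a fibration for each $g\leq\gamma$. This fibration belongs to $\delta=0$ if the entry is underlined and $g=\gamma$, and to $\delta=1$ otherwise.} Indeed, for $g<\gamma$ the group $G$ vanishes on some $A_1$, so $c(R)\notin G$. For $g=\gamma$ one reads $c(R)$ from \eqref{eq:table}.

\subsection{Trivial Mordell--Weil group}
Here $\gamma=10-d(R_0)=11-k-a(R_0)$. The underlined entries are the sums of lattices $D_{4j}$ and $E_8$.
{\footnotesize
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|l|l|l|}
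\hline
k&\gamma\geq2&\gamma=1&\gamma=0\\
\hline
1&\ul{0}\,[10]&&\\
2&\ul{D_4}\,[7]&&\\
3&D_6\,[6],\ \ul{D_4^2}\,[4]&&\\
4&E_7\,[6],\ \ul{D_8}\,[5],\ D_6D_4\,[3]&\ul{D_4^3}&\\
5&\ul{E_8}\,[6],\ D_{10}\,[4],\ E_7D_4\,[3],\ \ul{D_8D_4}\,[2],\ D_6^2\,[2]&&D_6D_4^2\\
6&\ul{D_{12}}\,[3],\ \ul{E_8D_4}\,[3],\ E_7D_6\,[2]&D_{10}D_4,\ D_8D_6&E_7D_4^2\\
7&D_{14}\,[2],\ E_8D_6\,[2],\ E_7^2\,[2]&E_7D_8&\ul{D_{12}D_4},\ D_{10}D_6,\ \ul{D_8^2},\ \ul{E_8D_4^2}\\
8&E_8E_7\,[2]&\ul{D_{16}},\ \ul{E_8D_8}&E_7D_{10}\\
9&\ul{E_8^2}\,[2]&&D_{18},\ E_8D_{10}\\
\hline
\end{array}
$$}

\subsection{Mordell--Weil group $\Z/2\Z$}
Here $\gamma=3-(d(R_0)-b(x_0))$. A summand contributes to $d-b$ as follows:
\begin{itemize}
\item 1, for $D_{2n}$ with $b=n$ and for $E_7$ with $b=3$;
\item 2 and 3 respectively, for $D_6$ and $D_8$ with $b=2$, which we write $D_6'$ and $D_8'$;
\item 3, for $D_4$ with $b=0$;
\item at least 4 in all other cases.
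\end{itemize}
The third case gives $(g,k,\delta)=(0,3,0)$, which is excluded by (N3). The underlined entries are the sums of lattices $E_7$ and $D_6'$, and the sums of lattices $D_{4j}$ with $b(x_0)=8$.
{\footnotesize
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|l|l|l|}
\hline
k&\gamma\geq2&\gamma=1&\gamma=0\\
\hline
2&\ul{0}\,[3]&&\\
3&D_4\,[2]&&\\
4&D_6\,[2]&D_4^2,\ \ul{D_6'}&\\
5&D_8\,[2],\ \ul{E_7}\,[2]&D_6D_4&D_4^3,\ D_6'D_4,\ D_8'\\
6&D_{10}\,[2]&D_8D_4,\ E_7D_4,\ D_6^2&D_6D_4^2,\ D_6D_6'\\
7&D_{12}\,[2]&D_{10}D_4,\ D_8D_6,\ E_7D_6&\ul{D_8D_4^2},\ E_7D_4^2,\ D_6^2D_4,\ D_8D_6',\ \ul{E_7D_6'}\\
8&D_{14}\,[2]&\ul{D_{12}D_4},\ D_{10}D_6,\ \ul{D_8^2},\ E_7D_8,\ \ul{E_7^2}&E_7D_6D_4,\ D_{10}D_6'\\
9&\ul{D_{16}}\,[2]&E_7D_{10}&E_7^2D_4,\ D_{12}D_6'\\
\hline
\end{array}
$$}

\subsection{Mordell--Weil group $(\Z/2\Z)^2$}
Here $g=0$. For $\delta=0$ we have $k=7$ and $R_0=D_{10},\ D_6^2,\ D_4^4$. For $\delta=1$ the list is the following.
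{\footnotesize
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
k&3&4&5&6&7&8&9\\
\hline
R_0&0&D_4&D_6,\ D_4^2&D_8,\ D_6D_4,\ D_4^3&D_8D_4,\ D_6^2,\ D_6D_4^2&D_8D_6,\ D_6^2D_4&D_8^2,\ D_6^3\\
\hline
\end{array}
$$}

\begin{rem}{\rm
For $g\geq1$, these tables and Proposition \ref{prop:type2} give the lists in Table 1 and in the Appendix of \cite{GS}. (In the arXiv version of \cite{GS}, the case $g=7$, $k=2$ is labelled $\delta=1$; this should read $\delta=0$.) For $g=0$ and $k=1,\dots,5$, the two types together give $2,3,6,11,18$ entries, in agreement with the lists of odd isotropic vectors in \cite{A}. For $(g,k,\delta)=(0,7,0)$ they give 11 entries, as in \cite{O}.}
\end{rem}

\end{document}
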